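\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{{\mathbf P}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sW}{{\mathcal W}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Stability of syzygy bundles]{Stability of syzygy bundles on
projective spaces by induction on the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We work on $\bP^n_k$, over an algebraically closed field $k$ of any
characteristic. Fix $d\geq 1$ and write $U_d=H^0(\bP^n_k,\sO(d))$.
Evaluating forms of degree $d$ defines the syzygy bundle $\sV_d$:
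\begin{equation}\label{syz}
0\longrightarrow \sV_d\longrightarrow U_d\otimes\sO
\longrightarrow \sO(d)\longrightarrow 0 .
\end{equation}

In characteristic zero, the semistability of $\sV_d$ goes back to
Flenner \cite{F}, who needed it for his restriction theorem, and its
stability to Paoletti \cite{P}. With a restriction theorem for strong
semistability in view, Langer asked whether $\sV_d$ remains semistable in
positive characteristic or, failing that, how large
$\mu_{\max}(\sV_d^*)$ can be (see the introduction of \cite{T}).
Trivedi obtained the following result, mainly through a study of the
homogeneous subbundles of $\sV_d$.

\begin{thm}[Trivedi {\cite[Theorem 1.2]{T}}]\label{old}
Suppose that $n\geq 2$ and $\operatorname{char}k=p>0$. Write
$d=(a_0+a_1p+\cdots+a_mp^m)p^e$ with $0\leq a_j<p$ and $a_0a_m\neq 0$.
Each of the following conditions implies that $\sV_d$ is stable:
\begin{enumerate}
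\item $n=2$;
\item at most two of the digits $a_j$ are nonzero;
\item $a_j\geq \max\{1,\,p-n+1\}$ for $2\leq j\leq m$;
\item $a_0+a_1p+\cdots+a_mp^m\leq np$.
\end{enumerate}
\end{thm}

These conditions are known to be unnecessary. Semistability in every
characteristic was proved by Brenner \cite[Corollary 7.1]{Br}, using
Klyachko's theory of toric bundles, and again by Mehta in the appendix to
\cite{L}. Stability was proved by Coand\u{a} \cite[Theorem 1]{C}.
Our purpose is to give a simpler proof of this unconditional statement,
which contains Theorem~\ref{old}.

\begin{thm}\label{main}
In every characteristic and for every $d\geq 1$, the bundle $\sV_d$ is
stable if $n\geq 2$, and semistable if $n=1$.
\end{thm}

In particular, the lower bound in \cite[Proposition 1.3]{T} is an
equality.

\begin{cor}\label{mumax}
For all $n,d\geq 1$ we have
$\mu_{\max}(\sV_d^*)=d\big/\bigl(\binom{n+d}{n}-1\bigr)$.
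\end{cor}

The proof has two steps. A globally generated torsion free sheaf has few
sections, as one sees by saturating any one section and using induction
on the rank (Lemma~\ref{count}). On the other hand, a destabilizing
subsheaf $\sW\subset\sV_d$ would give a quotient $(U_d\otimes\sO)/\sW$
with too many sections.

Two earlier arguments are close to this one. Coand\u{a}'s is the shortest
earlier proof known to us. It passes from a subsheaf to a section of a
twisted exterior power of $\sV_d$, identifies that section with a Koszul
cycle, and applies Green's vanishing theorem \cite[Theorem 3.a.1]{G},
which is proved by means of a basis of $U_d$ dual to a set of general
points. It ends with the monotonicity of the polynomial $q$ in
\eqref{q} below, an observation that we borrow from \cite{C}. The same
numerical comparison underlies the recent extensions to varieties of
Picard rank one in \cite{JR} and \cite{S}.

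The idea of counting the sections of $(U_d\otimes\sO)/\sW$ comes from
Butler \cite{Bu} for curves and from Rekuski \cite{R} in higher dimension.
Rekuski bounds the sections of a sheaf of rank $s$ by dividing out $s-1$
\emph{general} sections. He then uses Kleiman's transversality theorem and
a criterion in terms of $\mathcal{E}xt$ sheaves to show that the quotient
is torsion free \cite[Proposition 3.5]{R}.

Thus neither Theorem~\ref{main} nor the bound in Lemma~\ref{count} is
claimed as new, and saturating a section is a standard device. The
simplification is that an \emph{arbitrary} section will do. Its
saturation may have positive degree, but this is harmless by the
monotonicity of $q$, which the final comparison of slopes needs anyway.
As a result the proof uses no Koszul complex, vanishing theorem, general
position argument, group action or restriction to subvarieties. It needs
only the basic properties of degree recalled below.

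\section{Globally generated sheaves on $\bP^n_k$}

All sheaves are coherent. The degree of $\sF$ is the integer
$c_1(\sF)$, and $\mu(\sF)=\deg\sF/\rank\sF$. A torsion free sheaf $\sF$ is
\emph{stable} if $\mu(\sW)<\mu(\sF)$ for all $\sW\subset\sF$ with
$0<\rank\sW<\rank\sF$, and \emph{semistable} if the same holds with
$\leq$. The \emph{saturation} of $\sW\subset\sF$ is the inverse image in
$\sF$ of the torsion subsheaf of $\sF/\sW$. It has the same rank as $\sW$,
and the quotient of $\sF$ by it is torsion free. We use two standard facts
(see \cite{H}, \cite[Chapter 1]{HL}).
\begin{enumerate}
\item[(a)] Degree is additive in short exact sequences and is nonnegative
on torsion sheaves. So saturation does not lower the degree, and
(semi)stability may be tested on saturated subsheaves.
\item[(b)] A torsion free sheaf $\sL$ of rank one embeds in its double
dual, which is the line bundle $\sO(\deg\sL)$.
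\end{enumerate}

Define a polynomial $q$ by
\begin{equation}\label{q}
1+T\,q(T)=\prod_{i=1}^n\Bigl(1+\frac{T}{i}\Bigr),
\end{equation}
so that $h^0(\sO(a))=\binom{n+a}{n}=1+a\,q(a)$ for integers $a\geq 0$.
This polynomial has degree $n-1$ and positive coefficients. Hence $q$ is
nondecreasing on $[0,\infty)$, and strictly increasing there if $n\geq 2$.

\begin{lemma}\label{count}
Let $\sE$ be a globally generated torsion free sheaf on $\bP^n_k$, of rank
$s$ and degree $t$. Then $t\geq 0$ and
\[
h^0(\sE)\leq s+t\,q(t).
\]
\end{lemma}

\begin{proof}
We use induction on $s$. If $s=0$, then $\sE=0$ and there is nothing to
prove. Otherwise take any nonzero section of $\sE$, and let
$\sL\subset\sE$ be the saturation of the subsheaf it generates. Put
$a=\deg\sL$. By (b), $\sL$ embeds in $\sO(a)$. As $\sL$ has a nonzero
section, $a\geq 0$ and $h^0(\sL)\leq 1+a\,q(a)$.

The quotient $\sE/\sL$ is globally generated and torsion free, of rank
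$s-1$ and degree $b=t-a$. By induction, $b\geq 0$ and
$h^0(\sE/\sL)\leq s-1+b\,q(b)$. Therefore $0\leq a,b\leq t$, and
\[
h^0(\sE)\leq h^0(\sL)+h^0(\sE/\sL)\leq s+a\,q(a)+b\,q(b)\leq s+t\,q(t).
\qedhere
\]
\end{proof}

\section{Main results}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{syz}, the bundle $\sV_d$ has rank $d\,q(d)$ and degree $-d$,
and $H^0(\sV_d)=0$. Let $\sW\subset\sV_d$ be a saturated subsheaf of rank
$r$ and degree $-t$, where $0<r<d\,q(d)$. Put
\[
\sE=(U_d\otimes\sO)/\sW .
\]
This sheaf is globally generated, of rank $\dim U_d-r$ and degree $t$. It
is torsion free, being an extension of $\sO(d)$ by $\sV_d/\sW$. Since
$H^0(\sW)=0$, the space $U_d$ injects into $H^0(\sE)$. So
Lemma~\ref{count} gives $t\geq 0$ and
$\dim U_d\leq \dim U_d-r+t\,q(t)$, that is,
\begin{equation}\label{key}
r\leq t\,q(t).
\end{equation}
In particular $t>0$.

If $t\geq d$, then $r/t\leq r/d<q(d)$. If $t<d$, then
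$r/t\leq q(t)\leq q(d)$, and the last inequality is strict for $n\geq 2$.
In both cases
\[
\mu(\sW)=-\frac{t}{r}\leq-\frac{1}{q(d)}=\mu(\sV_d),
\]
with strict inequality when $n\geq 2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{mumax}]
The dual of a semistable bundle is semistable, so
$\mu_{\max}(\sV_d^*)=\mu(\sV_d^*)=1/q(d)$.
\end{proof}

\begin{remark}
Inequality \eqref{key} is sharp. For $0<t<d$, multiplication by a nonzero
form of degree $d-t$ embeds $\sV_t$ in $\sV_d$, and $\sV_t$ has rank
$t\,q(t)$ and degree $-t$. When $n=1$ this subsheaf has the same slope as
$\sV_d$. So on the projective line $\sV_d$ is not stable for $d\geq 2$.
\end{remark}

\begin{remark}
The proof of \eqref{key} is unchanged if $U_d$ is replaced by a base point
free subspace $U\subset U_d$. For $n,d\geq 2$, the same two cases then show
that the kernel of $U\otimes\sO\to\sO(d)$ is stable if
$\dim U-1>d\,q(d-1)$, and semistable if equality holds. This recovers all
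of \cite[Theorem 1]{C}.
\end{remark}

\end{document}
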